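\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Failure of the planar Nelder--Mead method on smooth strictly convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Nelder--Mead method as a discrete dynamical system on plane triangles. In 1998 McKinnon found strictly convex functions, with up to three continuous derivatives, on which the method converges to a non-stationary point. He also showed that his mechanism cannot work for smoother functions. We prove that no amount of differentiability rescues the method: it can converge to a non-stationary point of a strictly convex $C^\infty$ function of two variables, whose Hessian is positive definite at every other point. The orbit is prescribed first, and the function is obtained afterwards by interpolation.
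\end{abstract}

\maketitle

\section{Introduction}

Direct search methods look for a minimum of a function $f$ by comparing its values. The best known is the method of Nelder and Mead \cite{NM65}, which in the plane stores three points and replaces the worst one at each step. Like the secant method, it is an iteration with memory, and so it defines a discrete dynamical system on a space of tuples of points.

The basic questions concern the limits of the orbits. If $f$ is strictly convex, do the triangles converge to the minimizer? If not, is lack of smoothness to blame?

Little is known; see \cite{Wri12,LMW19} for surveys. Lagarias, Reeds, Wright and Wright \cite{LRWW98} proved that the diameters of the triangles tend to zero when $f$ is strictly convex with bounded sublevel sets. Lagarias, Poonen and Wright \cite{LPW12} proved convergence to the minimizer for the \emph{restricted} method, in which expansions are forbidden, when $f$ is also $C^2$ with everywhere positive definite Hessian.

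In the opposite direction, Woods \cite{Woo85} gave a non-convex example of failure. McKinnon \cite{McK98} then found strictly convex functions
\begin{equation}\label{eq:form}
f(x,y)=\phi(x)+y+y^2
\end{equation}
for which the triangles converge to the origin, although the minimizer is $(0,-1/2)$. His orbits consist of inside contractions with the best vertex fixed. His functions have at most three continuous derivatives, and he proved that this behaviour is impossible for smoother ones. They are described in \cite{LPW12} as the nicest functions known to produce failure. This leaves open whether the method can fail on a strictly convex function of two variables of class $C^4$, or $C^\infty$. The goal of this paper is to show that it can.

\subsection*{The Nelder--Mead map}
We use the standard coefficients and the rules of \cite{LRWW98}. A \emph{triangle} is a triple $T=(v_1,v_2,v_3)$ of non-collinear points, labelled so that $f(v_1)\le f(v_2)\le f(v_3)$. With $\bar v=(v_1+v_2)/2$, the \emph{trial points} are
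\[
v_r=2\bar v-v_3,\qquad v_e=3\bar v-2v_3,\qquad v_{\rm out}=\tfrac12(\bar v+v_r),\qquad v_{\rm in}=\tfrac12(\bar v+v_3).
\]
The vertex $v_3$ is replaced as follows.
\begin{itemize}
\item If $f(v_r)<f(v_1)$, it is replaced by $v_e$ when $f(v_e)<f(v_r)$ (\emph{expansion}, $E$), and by $v_r$ otherwise (\emph{reflection}, $R$).
\item If $f(v_1)\le f(v_r)<f(v_2)$, it is replaced by $v_r$.
\item If $f(v_2)\le f(v_r)<f(v_3)$ and $f(v_{\rm out})\le f(v_r)$, it is replaced by $v_{\rm out}$.
\item If $f(v_r)\ge f(v_3)$ and $f(v_{\rm in})<f(v_3)$, it is replaced by $v_{\rm in}$ (\emph{inside contraction}, $I$).
\end{itemize}
In the remaining cases the triangle is shrunk towards $v_1$. The rules commute with affine changes of coordinates. Only the moves $E$, $R$ and $I$ will occur in our orbits, and ``contraction'' will always mean $I$.

\subsection*{Statement of the main results}
Theorem A removes the restriction on smoothness from McKinnon's result, keeping the form \eqref{eq:form}.

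\begin{thmA}
There are a triangle $T$ and a function $\phi\in C^\infty(\mathbb R)$, with $\phi(0)=\phi'(0)=0$ and $\phi''(x)>0$ for $x\neq0$, such that the following statements hold for $f(x,y)=\phi(x)+y+y^2$.
\begin{itemize}
\item[(a)] The orbit of $T$ consists of expansions, reflections and inside contractions, and no comparison is a tie.
\item[(b)] The orbit converges to the origin, where $\nabla f=(0,1)$.
\end{itemize}
\end{thmA}

Theorem B shows that a single degenerate point is enough, and that no initial triangle is safe. In particular, if the theorem of \cite{LPW12} is to be extended to the full method, positive definiteness cannot be traded for smoothness, even at one point.

\begin{thmB}
For every triangle $T$ there are a strictly convex function $f\in C^\infty(\mathbb R^2)$ with bounded sublevel sets and a point $p$ with $\nabla f(p)\ne0$, such that the Hessian of $f$ is positive definite on $\mathbb R^2\setminus\{p\}$ and the orbit of $T$ converges to $p$.
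\end{thmB}

Our functions are not analytic. We do not settle the analytic case, nor the well-known question whether the method always converges on $x^2+y^2$.

The strategy comes from the work of Garijo and Jarque \cite{GJ19} on the secant map. To produce an attracting cycle, they first fix the orbit and then find the function by Hermite interpolation. Here the orbit is infinite, and the interpolant has to be convex and smooth at the limit point. Smooth convex interpolation was used against other algorithms by Bolte and Pauwels \cite{BP22}. Measuring the flatness of a triangle by comparing its area with its width is an idea of \cite{LPW12}, and the first phase of our orbit uses McKinnon's recurrence.

The new ingredient is a \emph{bounce}. A thin triangle runs into a steep part of $\phi$, which we call a wall. It contracts to a tiny size, turns round, and expands again in the opposite direction. It ends with a width comparable to the original one, but as flat as we please. Repeating the bounce between nested walls, the slopes of $\phi$ decay faster than any power of the distance to the limit point.

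Section \ref{sec:wall} constructs one bounce. In Section \ref{sec:nested} we concatenate the bounces and prove Theorems A and B.

\section{The Nelder--Mead map near a wall: construction of a bounce}\label{sec:wall}

We first describe a sequence of moves without reference to any function. Proposition \ref{prop:bounce} will then say which functions produce it. The notation $A\asymp B$ means that $A/B$ lies between two positive constants. In this section all constants are absolute. Set
\[
l=\frac{1+\sqrt{33}}4=1.6861\ldots,\qquad \kappa=l-\frac12=1.1861\ldots,\qquad q=\frac{2}{l^2}=\frac{\kappa^2}{2}=0.7034\ldots
\]

Write $v_j=(x_j,y_j)$, $d_1=v_2-v_1$ and $d_2=v_3-v_2$. A triangle \emph{points left} if $x_1<x_2<x_3$. In that case let $g_j>0$ be the first coordinate of $d_j$ and let $\mu_j$ be its slope. We call $\xi=g_2/g_1$ the \emph{ratio}, $W=g_1+g_2$ the \emph{width} and $\Delta=|\mu_1-\mu_2|$ the \emph{spread}. They satisfy
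\begin{equation}\label{eq:det}
g_1g_2\Delta=|\det(d_1,d_2)|.
\end{equation}
The moves $E$, $R$, $I$ multiply this quantity by $2$, $1$, $1/2$, respectively. We have
\begin{equation}\label{eq:trial}
v_r=v_1-d_2,\qquad v_e=v_r-d_2-\tfrac12d_1,\qquad v_{\rm in}=v_3-\tfrac12d_2-\tfrac14d_1 .
\end{equation}
If the vertices are relabelled by increasing abscissa, the moves send $(d_1,d_2)$ to
\begin{equation}\label{eq:moves}
E:\ (2d_2+\tfrac12d_1,\ d_1),\qquad R:\ (d_2,\ d_1),\qquad
I:\ \begin{cases}(d_1,\ \frac12d_2-\frac14d_1)&\text{if }\xi>\frac12,\\[2pt]
(\frac34d_1+\frac12d_2,\ \frac14d_1-\frac12d_2)&\text{if }\xi<\frac12.\end{cases}
\end{equation}
In every case the old $\mu_1$ lies in the closed interval between the two new slopes.

A \emph{left needle} is a triangle that points left and has $|\xi-1/l|\le0.01$. A \emph{right needle} is the image of a left needle under $x\mapsto-x$. Fix a left needle $T$ with width $L$ and spread $\vartheta$, and put $a=x_1$ and $\sigma=\mu_1$. Fix also a large integer $m$. The bounce has four phases, and in the first three we label the vertices by increasing abscissa.

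\medskip
\noindent\emph{Phase 1: three expansions, then $m+1$ contractions.}
An expansion sends $\xi$ to $2/(4\xi+1)$, so it sends left needles to left needles. After three of them, \eqref{eq:moves} shows that the abscissas lie in $[a-6L,a-L]$, and that $x_1<a-5L$.

The first contraction gives $\xi\in[0.04,0.06]$. Each of the next $m$ divides the width by $1+\xi$ and sends $\xi$ to $(1-2\xi)/(3+2\xi)$. This map is a strict contraction of $[0.04,0.3]$, with fixed point $\kappa-1$. After $j$ of these $m$ moves we therefore have, using \eqref{eq:det},
\begin{equation}\label{eq:weak}
W\asymp\kappa^{-j}L,\qquad \Delta\asymp q^j\vartheta .
\end{equation}

\medskip
\noindent\emph{Phase 2: the eleven moves $RIIII\,RIIII\,R$.}
Take as unit of length the value of $g_2$ at the start of this phase. As $m\to\infty$, the pairs $(g_1,g_2)$ converge, uniformly in $T$, to the following values, rounded to four decimals. The initial pair is $(5.3723,1)$, and each entry is the result of the move heading its column.
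\begin{equation}\label{eq:table}
\begin{array}{ccccc}
R&I&I&I&I\\ \hline
(1,5.3723)&(1,2.4361)&(1,0.9681)&(1,0.2340)&(0.8670,0.1330)\\
(0.1330,0.8670)&(0.1330,0.4003)&(0.1330,0.1669)&(0.1330,0.0502)&(0.1248,0.0081)\\
(0.0081,0.1248)&&&&
\end{array}
\end{equation}
The final ratio lies between $15$ and $16$.

\medskip
\noindent\emph{Phase 3: contract if $\xi\ge1$, reflect if $\xi<1$.}
A contraction now sends $\xi$ to $\xi/2-1/4$, and a reflection sends it to $1/\xi$. So $\xi$ stays in $[1/4,16]$, and every reflection is preceded and followed by a contraction. The next lemma says when to stop.

\begin{lemma}\label{lem:stop}
After $O(m)$ moves Phase 3 reaches a triangle $T^*$ with
\[
\tfrac65\le\xi^*\le3,\qquad \mu_2^*<\mu_1^*,\qquad \Delta^*\asymp\vartheta .
\]
All the slopes $\mu_1,\mu_2$ of the triangles from $T$ to $T^*$ are at least $\mu_2^*$ and are equal to $\sigma+O(\vartheta)$.
\end{lemma}

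\begin{proof}
The slope intervals of consecutive triangles intersect, and by \eqref{eq:weak} the sum of the spreads over Phases 1 and 2 is $O(\vartheta)$. So there is a constant $K$ such that all slopes in those phases are within $K\vartheta$ of $\sigma$.

In Phase 3 a reflection exchanges the two slopes. A contraction keeps $\mu_1$ and moves $\mu_2$ away from it by $\Delta/(2\xi-1)$. Hence the slope intervals are nested and increasing, and each contraction multiplies $\Delta$ by a factor in $[32/31,2]$. Call a maximal string of contractions a \emph{block}. The blocks alternate between \emph{lowering} ones, where $\mu_2<\mu_1$, and raising ones. The first block has four moves. Every other block starts with $\xi\in(1,4]$ and has at most two.

Call a triangle \emph{good} if $\mu_2<\mu_1$ and $6/5\le\xi\le3$. Consider a lowering block that starts with $\xi\in(1,4]$. If $6/5\le\xi\le3$, its first triangle is good. If $\xi>3$, its second triangle has ratio in $(5/4,7/4]$ and is good. If $\xi<6/5$, the moves $I,R,I,I,R$ give ratios in
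\[
(\tfrac14,\tfrac7{20}),\quad(\tfrac{20}7,4),\quad(\tfrac{33}{28},\tfrac74),\quad(\tfrac{19}{56},\tfrac58),\quad(\tfrac85,\tfrac{56}{19}),
\]
so the next lowering block starts with a good triangle. Thus good triangles occur at bounded intervals of time.

Take the first good triangle with $\Delta\ge10K\vartheta$, and let $T^*$ be the next good triangle after it. The spread at the start of Phase 3 is $\asymp q^m\vartheta$ and at most $2K\vartheta$. So $T^*$ is reached after $O(m)$ moves, and $\Delta^*\asymp\vartheta$. The contraction of the first of these two good triangles lowers the smaller slope by at least $\Delta/5\ge2K\vartheta$. Hence $\mu_2^*\le\sigma-K\vartheta$, and the assertions about the slopes follow.
\end{proof}

Let $b=x_1^*$ and $u=g_1^*$. Each contraction divides the width by a factor between $1$ and $2$, so for some constant $C$
\begin{equation}\label{eq:u}
C^{-m}L\le u\le C\kappa^{-m}L .
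\end{equation}
Define
\[
\lambda=\mu_2^*-\frac{\Delta^*}{10\xi^*-1},\qquad \ell(x,y)=y-\lambda x .
\]
This choice gives $\ell(d_2^*)=\ell(d_1^*)/10$. By Lemma \ref{lem:stop},
\begin{equation}\label{eq:slopes}
\mu_j-\lambda\asymp\vartheta\qquad(j=1,2)\qquad\text{for every triangle from $T$ to $T^*$.}
\end{equation}

The \emph{rejected point} of a contraction is $v_r$, and that of a reflection is $v_e$. We need all rejected points to lie behind a single wall, placed at $x=b$.

\begin{lemma}\label{lem:wall}
There is a constant $c\in(0,3/32]$ such that, at every contraction or reflection in Phases 1--3, the rejected point has abscissa at most $b-cW$. Moreover $0\le x_1-b=O(W)$ at those moves.
\end{lemma}

\begin{proof}
Put $D=x_1-b$. A contraction keeps $x_1$ and a reflection decreases it by $g_2$. So $D$ is the sum of the values of $g_2$ at the remaining reflections. By \eqref{eq:trial} we have to prove
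\[
g_2-D\ge cW\ \text{ at a contraction},\qquad 2g_2+\tfrac12g_1-D\ge cW\ \text{ at a reflection}.
\]
These inequalities also give $D=O(W)$.

\emph{Phase 3.} We claim that every triangle with $\xi\ge1$ satisfies
\begin{equation}\label{eq:D}
D\le\min\{2g_1,\ \tfrac23g_2+\tfrac13g_1\}.
\end{equation}
We argue backwards from $T^*$, where $D=0$. Let $g'=g_2/2-g_1/4$. If $g'\ge g_1$, the next triangle has the same $D$ and $g_1$ and a smaller $g_2$, so \eqref{eq:D} follows. If $g'<g_1$, a reflection comes next and produces the pair $(g',g_1)$. Therefore
\[
D\le g'+\min\{2g',\ \tfrac23g_1+\tfrac13g'\}.
\]
This implies \eqref{eq:D}, because $\frac43g'+\frac23g_1=\frac23g_2+\frac13g_1$ and $g'<g_1$.

If $\xi\ge6/5$, then \eqref{eq:D} gives $D\le\frac{17}{18}g_2$. If $1\le\xi<6/5$, the last display gives $D\le3g'\le\frac78g_2$. So $g_2-D\ge W/36$ at every contraction. By \eqref{eq:trial} and \eqref{eq:moves}, the rejected point of a reflection coincides with that of the preceding contraction. This settles Phase 3.

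\emph{Phase 2.} We use the units of \eqref{eq:table}. By \eqref{eq:D}, $D<0.017$ at the end of the phase. Hence $D$ is less than $0.026$, $0.16$ and $1.16$ just before the third, second and first reflection. At those reflections $2g_2+g_1/2$ exceeds $0.07$, $0.6$ and $4$. The second group of contractions has $g_2>0.05$ and $D<0.026$. The first group has $g_2>0.23$ and $D<0.16$. Since $W<7$, this settles Phase 2.

\emph{Phase 1.} In the same units, $D<1.16$ and $g_2\ge W/26$ at every contraction. This suffices when $W\ge100$. The contractions with $W<100$ are among the last $j_0$ of the phase, for a constant $j_0$. At the $j$-th contraction from the end, $g_2$ tends to $\kappa^j>1.18$ as $m\to\infty$. This settles the remaining cases.
\end{proof}

Lemma \ref{lem:wall} and \eqref{eq:weak} show that the three reflections of Phase 2 and those of Phase 3 move $x_1$ by $O(\kappa^{-m}L)$ in total. Thus $a-7L\le b\le a-5L$.

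\medskip
\noindent\emph{Phase 4: the moves $I,E,I,I$, then $k$ expansions.}
From now on the vertices are labelled by increasing value of $\ell$. By \eqref{eq:slopes}, this agrees with the previous labelling at $T^*$. We use the coordinates
\[
X=\frac{x-b}{u},\qquad Y=\frac{\ell-\ell(v_1^*)}{\ell(d_1^*)},\qquad\text{where }\ \ell(d_1^*)\asymp\vartheta u .
\]
The vertices of $T^*$ become $(0,0)$, $(1,1)$ and $(1+\xi^*,1.1)$. Put $g=\xi^*/2-1/4$, so that $7/20\le g\le5/4$. The first four moves are
\begin{equation}\label{eq:exit}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{move}&v_3&v_r&\text{new vertex}\\ \hline
I&(1+\xi^*,\ 1.1)&(-\xi^*,\ -0.1)&(1+g,\ 0.8)\\
E&(1,\ 1)&(g,\ -0.2)&(\frac{3g-1}2,\ -0.8)\\
I&(1+g,\ 0.8)&(\frac{g-3}2,\ -1.6)&(\frac{7g+3}8,\ 0.2)\\
I&(\frac{7g+3}8,\ 0.2)&(\frac{5g-7}8,\ -1)&(\frac{13g+1}{16},\ -0.1)
\end{array}
\end{equation}
The three rejected points have $X\le-3/32$. All the other points have $0\le X\le4$. The resulting vertices, from worst to best, are
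\[
z_0=(0,0),\qquad z_1=(\tfrac{13g+1}{16},-0.1),\qquad z_2=(\tfrac{3g-1}2,-0.8).
\]
The expansions continue this sequence by $z_{j+3}=\frac32(z_{j+1}+z_{j+2})-2z_j$. Let $T'=(z_{k+2},z_{k+1},z_k)$. Let $a'$ be the abscissa of $z_{k+2}$, and let $L'$, $\vartheta'$, $\sigma'$ be the width, spread and first slope of $T'$, all measured in the original coordinates.

\begin{lemma}\label{lem:exit}
One can choose $k\asymp m$ so that $T'$ is a right needle and
\[
L'\le a'-b\le\frac{L}{100},\qquad L'\asymp L,\qquad \lambda-\sigma'\asymp\vartheta,\qquad\vartheta'\asymp q^k\vartheta .
\]
All the vertices in Phase 4, and the points $v_r$ of its expansions, have abscissas in $[b,a']$. Moreover $Y(z_j)-Y(z_{j+1})\ge0.1$ for all $j$.
\end{lemma}

\begin{proof}
The differences $z_{j+1}-z_j$ and $z_{j+2}-z_j$ satisfy the recurrence $t_{j+2}=\frac12t_{j+1}+2t_j$. Its coefficients are positive and its characteristic roots are $l$ and $-\kappa$. So
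\[
z_j=z+l^jA+(-\kappa)^jB
\]
with $z,A,B$ bounded.

The first two decrements of $Y$ are $0.1$ and $0.7$. Hence all decrements are at least $0.1$, and $-Y(A)\asymp1$. The vectors $z_2-z_0$ and $z_3-z_1=\frac12z_1+\frac32z_2$ have $X\ge1/40$. Hence $X(z_j)$ increases along even and along odd indices, and $X(A)\asymp1$.

For large $k$ it follows that $T'$ is a right needle, that $L'\asymp a'-b\asymp l^ku$, and that $\lambda-\sigma'\asymp\vartheta$. Applying \eqref{eq:det} to $T^*$ and $T'$ gives $\vartheta'\asymp2^kl^{-2k}\vartheta=q^k\vartheta$. We take the largest $k$ with $a'-b\le L/100$. Then $L'\asymp L$, and $k\asymp m$ by \eqref{eq:u}. The vertices have abscissas in $[b,a']$ by the monotonicity just proved. The point $v_r$ of an expansion is the midpoint of $\bar v$ and the new vertex, so the same holds for it.
\end{proof}

Put $h=cu/2$. We can now state the result of this section.

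\begin{proposition}\label{prop:bounce}
There are constants $C,\Lambda,m_0>1$ such that, for every left needle $T$ and every $m\ge m_0$, the bounce has the following properties.
\begin{itemize}
\item[(a)] We have $a-7L\le b\le a-5L$, $\ L/C\le L'\le a'-b\le L/100$ and $C^{-m}L\le h\le L$.
\item[(b)] We have $|\lambda-\sigma|\le C\vartheta$, $\ \vartheta/C\le\lambda-\sigma'\le C\vartheta$ and $\vartheta'\le2^{-m/C}\vartheta$.
\item[(c)] Over all the vertices and trial points of the bounce, $x$ varies by at most $CL$ and $\ell$ by at most $C\vartheta L$.
\item[(d)] Let $\phi$ be a convex $C^1$ function such that
\begin{align}
\phi'&=-\lambda&&\text{on }[b,a'],\label{eq:c1}\\
\phi'&\le-\lambda+2C\vartheta&&\text{on }(-\infty,a-L],\label{eq:c2}\\
\phi'&\le-\lambda-\Lambda\vartheta&&\text{on }(-\infty,b-h].\label{eq:c3}
\end{align}
Then the Nelder--Mead method for $F(x,y)=y+\phi(x)$, started at $T$, performs the bounce and reaches $T'$. Every comparison needed for this holds with a margin of at least $\vartheta h/C$.
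\end{itemize}
\end{proposition}

\begin{proof}
Statements (a), (b) and (c) follow from \eqref{eq:u}, \eqref{eq:slopes} and the previous lemmas. We prove (d), choosing $\Lambda$ after $C$.

Up to an additive constant, $F=\ell+\tilde\phi(x)$, where $\tilde\phi$ is convex and vanishes on $[b,a']$. So $\tilde\phi\ge0$, and $\tilde\phi$ is non-decreasing on $[b,\infty)$.

Consider first the comparisons that involve no rejected point. In Phases 1--3 they concern pairs of points with abscissas at least $b$. By \eqref{eq:trial}, the difference of the two points is one of
\[
d_1,\qquad d_2,\qquad d_2+\tfrac12d_1,\qquad \tfrac12d_2+\tfrac14d_1 .
\]
The ratio stays in $[0.04,16]$ and $W\ge u$. By \eqref{eq:slopes}, $\ell$ is at least a constant times $\vartheta u$ on each of these vectors, and $\tilde\phi$ can only increase the difference of values. Thus the vertices are ordered as prescribed, and the required inequalities
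\[
F(v_r)<F(v_1),\qquad F(v_e)<F(v_r),\qquad F(v_{\rm in})<F(v_3)
\]
hold with the stated margin at the moves where they are needed. In Phase 4 these comparisons take place where $F=\ell$. By \eqref{eq:exit} and Lemma \ref{lem:exit} they hold with margin at least $0.1\,\ell(d_1^*)$.

Now let $v$ be a rejected point. In Phase 4 we let $W$ stand for $u$. By Lemma \ref{lem:wall} and \eqref{eq:exit}, the abscissa of $v$ is at most $b-cW\le b-h-cW/2$. So \eqref{eq:c3} gives $\tilde\phi\ge\Lambda\vartheta cW/2$ there. Next, $x_3\le a-L$ and $x_3-b=O(W)$, so \eqref{eq:c2} gives $\tilde\phi(x_3)=O(C\vartheta W)$. Finally $\ell(v)-\ell(v_3)=O(\vartheta W)$. For a large enough constant $\Lambda$ we conclude that
\[
F(v)-F(v_3)\ge\vartheta W\ge\vartheta h .
\]
Hence every rejected point is worse than all the current vertices. This forces the prescribed reflections and contractions.
\end{proof}

The mirror image of Proposition \ref{prop:bounce} applies to right needles. The wall is then on the right, and the bounce ends with a left needle.

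\section{The Nelder--Mead map between nested walls: Proof of Theorems A and B}\label{sec:nested}

The constants $C$ and $\Lambda$ are now fixed. We take the integer $m_0$ so large that $2^{-m_0/C}\le1/(10C^2\Lambda)$. Choose a left needle $T_0$, and let $T_{n+1}$ be the result of the bounce of $T_n$ with $m=m_0+n$. Thus $T_n$ is a left needle for even $n$ and a right needle for odd $n$. We attach the index $n$ to all the quantities of the $n$-th bounce.

By Proposition \ref{prop:bounce}, there are $\gamma,\Gamma>0$ such that, for all large $n$,
\begin{equation}\label{eq:rates}
\vartheta_n\le e^{-\gamma n^2},\qquad e^{-\Gamma n}\le h_n\le L_n\le100^{-n}L_0 .
\end{equation}
So the slopes decay faster than any power of the lengths. This is the source of the smoothness in the next lemma.

\begin{lemma}\label{lem:interp}
There is a convex function $\phi\in C^\infty(\mathbb R)$ that satisfies \eqref{eq:c1}--\eqref{eq:c3} for every even bounce, and their mirror images for every odd bounce. At the point $x_\infty=\lim b_n$ we have $\phi'(x_\infty)=-\lim\lambda_n$.
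\end{lemma}

\begin{proof}
Define the intervals
\[
\begin{array}{lll}
J_n=[b_n,\ a_{n+1}],&K_n=[a_{n-1}+L_{n-1},\ b_n-h_n],&n\text{ even},\\[2pt]
J_n=[a_{n+1},\ b_n],&K_n=[b_n+h_n,\ a_{n-1}-L_{n-1}],&n\text{ odd},
\end{array}
\]
except that $K_0$ extends to $-\infty$ and $K_1$ extends to $+\infty$. By Proposition \ref{prop:bounce}(a),
\[
|b_n-b_{n-1}|\le0.08L_{n-1},\qquad |b_{n-1}-a_{n-1}|\ge5L_{n-1}.
\]
Hence the intervals are non-empty, and from left to right they are
\[
K_0,\ J_0,\ K_2,\ J_2,\ \ldots,\ x_\infty,\ \ldots,\ J_3,\ K_3,\ J_1,\ K_1 .
\]
The gap between $K_n$ and $J_n$ has length $h_n$. The gap between $J_n$ and $K_{n+2}$ has length $L_{n+1}$.

Put $s_n=-\lambda_n$. By Proposition \ref{prop:bounce}(b) and the choice of $m_0$,
\begin{equation}\label{eq:s}
\frac{\vartheta_n}{2C}\le(-1)^n(s_{n+1}-s_n)\le\frac32C\vartheta_n,\qquad \vartheta_{n+1}\le\frac{\vartheta_n}{10C^2\Lambda}.
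\end{equation}
In particular $s_n$ converges to some $s_\infty$, and $s_n-s_\infty=O(\vartheta_n)$. We prescribe
\[
\phi'=s_n\ \text{ on }J_n,\qquad \phi'=s_n-(-1)^n\Lambda\vartheta_n\ \text{ on }K_n,\qquad \phi'(x_\infty)=s_\infty .
\]
For even $n$, \eqref{eq:s} gives $s_n-\Lambda\vartheta_n<s_n<s_{n+2}-\Lambda\vartheta_{n+2}$. The symmetric inequalities hold for odd $n$. So the prescribed values increase from left to right.

Fix a non-decreasing $C^\infty$ function on $[0,1]$ that equals $0$ near $0$ and $1$ near $1$. We fill each gap with an affine copy of it. The resulting function $\phi'$ is non-decreasing, continuous, and smooth away from $x_\infty$. On the two gaps adjacent to $J_n$ it varies by $O(\vartheta_n)$. By \eqref{eq:rates}, its derivative of order $j\ge1$ on those gaps is
\[
O_j\big(e^{-\gamma n^2+j\Gamma(n+1)}\big).
\]
Thus every derivative of $\phi'$ tends to $0$ at $x_\infty$. By the mean value theorem, $\phi'$ is $C^\infty$ there too.

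Conditions \eqref{eq:c1} and \eqref{eq:c3} hold by construction and monotonicity. For even $n$, condition \eqref{eq:c2} follows from
\[
\phi'(a_n-L_n)=s_{n+1}+\Lambda\vartheta_{n+1}\le s_n+2C\vartheta_n .
\]
The case of odd $n$ is symmetric.
\end{proof}

The function just built is affine on many intervals. The last lemma will let us make it strictly convex without changing the orbit.

\begin{lemma}\label{lem:small}
Let $\varepsilon_N>0$ and $R_N>0$ be two sequences with $R_N\to0$. There is a convex function $\psi\ge0$ on $[0,\infty)$ with $\psi(R_N)<\varepsilon_N$ for all $N$, such that $v\mapsto\psi(|v|)$ is $C^\infty$ on $\mathbb R^2$, vanishes to infinite order at the origin, and has positive definite Hessian elsewhere.
\end{lemma}

\begin{proof}
Let $\beta$ be a smooth function that vanishes on $(-\infty,0]$ and has $\beta''>0$ on $(0,\infty)$. Put
\[
\psi(t)=\sum_{j\ge1}c_j\,\beta(t-1/j).
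\]
The $j$-th term is non-zero at only finitely many of the $R_N$. So we can choose $c_j>0$ such that this term is less than $2^{-j}\varepsilon_N$ at every $R_N$, and such that the series for $\psi(|v|)$ converges locally uniformly with all its derivatives. Each term vanishes near the origin. At $v\ne0$ the eigenvalues of the Hessian are $\psi''(|v|)$ and $\psi'(|v|)/|v|$, and both are positive.
\end{proof}

\subsection{Proof of Theorem A}
Let $\phi$ be given by Lemma \ref{lem:interp}. By Proposition \ref{prop:bounce}(d), the orbit of $T_0$ for $y+\phi(x)$ is the concatenation of all the bounces.

We translate $x$ and replace $y$ by $y+s_\infty x$. After changing $\phi$ by an affine function, we may assume that
\[
x_\infty=0,\qquad \phi(0)=\phi'(0)=0,\qquad \lambda_n=O(\vartheta_n).
\]
By Proposition \ref{prop:bounce}(c), the coordinate $y$ varies by $O(\vartheta_nL_n)$ over the $n$-th bounce. Consecutive bounces share a triangle. So all vertices and trial points converge to a single point, which we may take to be the origin after a vertical translation. Summing over the later bounces, the points of the $n$-th bounce satisfy
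\[
|x|=O(L_n),\qquad |y|=O(\vartheta_nL_n).
\]

Adding $y^2$ to the function changes the values in the $n$-th bounce by $O(\vartheta_n^2)$. The margins in that bounce are at least $\vartheta_nh_n/C$, and $\vartheta_n/h_n\to0$ by \eqref{eq:rates}. So there is $n_0$ such that the orbit of $T=T_{n_0}$ for $\phi(x)+y+y^2$ consists of the same moves, with no ties.

Let $\varepsilon_N>0$ be the smallest margin at the $N$-th step of this orbit. Let $R_N$ be the largest norm of its vertices and trial points at that step, so that $R_N\to0$. Take $\psi$ from Lemma \ref{lem:small} and replace $\phi(x)$ by $\phi(x)+\psi(|x|)$. Each value at the $N$-th step increases by an amount in $[0,\varepsilon_N)$, so no comparison changes. The new $\phi$ is smooth, satisfies $\phi(0)=\phi'(0)=0$, and has $\phi''>0$ away from $0$. The orbit still converges to the origin, where $\nabla f=(0,1)$. \qed

\subsection{Proof of Theorem B}
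Take the function and the orbit of Theorem A. Apply Lemma \ref{lem:small} again, with the margins of this orbit, and add $\psi(|v|)$ to the function. Neither the orbit nor the gradient at the origin changes. The new function is smooth and has bounded sublevel sets. Its Hessian is positive definite away from the origin, so it is strictly convex. Finally, an affine change of coordinates carries the initial triangle of Theorem A onto any given triangle and preserves all these properties. \qed

\begin{remark}
In the original paper \cite{NM65} the point $v_e$ is accepted when $f(v_e)<f(v_1)$, rather than when $f(v_e)<f(v_r)$. In our orbits every rejected point is worse than all the current vertices, and every accepted $v_e$ is better than both $v_r$ and $v_1$. So Theorems A and B hold for either rule.
\end{remark}

\end{document}
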